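\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\begin{center}
{\Large\bf Maximal damping-pairing asymmetry and highest $T_c$
for finite range electron-boson scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much an anisotropic electronic density of states can raise $T_c$ at a given damping, when the electron-boson scattering has a finite range in $k$ space. We use the full frequency dependent Eliashberg equations at arbitrary coupling. If $\lambda_Z$ is the average mass enhancement and $P$ the number of independent patches of the Fermi surface, $T_c$ cannot exceed that of an isotropic superconductor with coupling $\lambda_Z(1+\sqrt P)/2$. This value is reached exactly for a step cut-off, and the factor is asymptotically exact for an exponential cut-off of short range. In a tetragonal system both statements hold whatever the Coulomb pseudopotential. A large gain requires many harmonics of the density of states acting together. A harmonic that drops out of the damping drops out of $T_c$ as well.
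\end{abstract}

\begin{center}
PACS numbers: 74.20.-z, 74.25.Jb, 74.25.Kc
\end{center}

The electronic states of a layered superconductor are often spread very unevenly over its Fermi surface. In p-doped cuprates a van Hove singularity lies near the Fermi level, and the local density of states (DOS) peaks in four directions. When the pairing boson transfers only small momenta, each region of the Fermi surface feels a coupling set by its own DOS \cite{MD,Santi}. Phonons of this kind have been invoked for the cuprates and later for FeSe monolayers \cite{FeSe}. Varelogiannis and Peter \cite{VP} compared the pairing and damping integrals of such a model harmonic by harmonic. They found that a DOS harmonic can weigh much more in the first than in the second, the more so the higher its order, and from a McMillan-type estimate they inferred a significant rise of $T_c$. They did not determine how large the rise can be.

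That anisotropy raises $T_c$ has long been known \cite{MK}, and extremal anisotropic couplings were examined for a square lattice in Ref.~\cite{square}. Moussa and Cohen \cite{MC} argued that the isotropic upper bounds carry over to several bands, with the top eigenvalue of the Hopfield matrix in the strong coupling formula and the trace of a positive definite coupling matrix at general coupling. Dolgov and Golubov \cite{DG} showed that the top eigenvalue of the coupling governs the weak coupling limit and its average the very strong coupling limit, and they followed the crossover numerically for two bands. The recent rigorous and sharp bounds \cite{KAY,Rens} concern isotropic systems. Here we prove that the top eigenvalue bounds $T_c$ at every coupling, without assuming positive definiteness. We then find the largest value of this eigenvalue at a given damping, and construct a DOS for which both bounds are equalities. The outcome is that {\it the anisotropy of the DOS can multiply the effective coupling by $(1+\sqrt P)/2$ and by no more}, where the trace estimate would allow a factor $P$.

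We consider the Eliashberg equations restricted to the Fermi surface. The DOS $dN(k)$ is normalized to unity, and $\av{\dots}$ and $\aav{\dots}$ denote averages with it over one and two momenta. The coupling $\lambda(k,k')$ is symmetric, bounded and non-negative, and contains the total DOS as a factor. The boson enters through $D_j$, the average of $\Omega^2/[\Omega^2+(2\pi Tj)^2]$ with a normalized weight proportional to $\alpha^2F(\Omega)/\Omega$. This spectrum has a finite second moment and is otherwise arbitrary. For the moment it does not depend on $k$ and $k'$.

We begin with the damping. At the Matsubara frequency $\omega_n=(2n+1)\pi T$, $n\ge0$, the normal state renormalization is
\begin{equation}
Z_n(k)=1+\frac{\lambda(k)\,d_n}{2n+1},\qquad
\lambda(k)=\av{\lambda(k,k')}_{k'},\qquad
d_n=1+2\sum_{j=1}^nD_j ,
\end{equation}
with $0<d_n\le2n+1$. Thus $\lambda(k)$ is the local damping parameter, and $\lambda_Z=\av{\lambda(k)}$ is the mass enhancement seen in the specific heat.

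The pairing is measured by the top eigenvalue $\lambda_\Delta$ of
\begin{equation}
\av{\lambda(k,k')\psi(k')}_{k'}=\lambda_\Delta\psi(k).
\label{eig}
\end{equation}
It is the maximum of $\aav{\lambda(k,k')\psi(k)\psi(k')}/\av{\psi^2}$. Replacing $\psi$ by $|\psi|$ cannot lower this quotient, so we may take $\psi\ge0$ and $\av\psi=1$. A constant trial function gives $\lambda_\Delta\ge\lambda_Z$, and averaging eq.~(\ref{eig}) gives $\lambda_\Delta=\av{\lambda(k)\psi(k)}$. Therefore
\begin{equation}
\lambda_Z\le\lambda_\Delta\le\sup_k\lambda(k).
\label{order}
\end{equation}

To relate these numbers to $T_c$ we write $f_n(k)=\Delta_n(k)/|\omega_n|$, with $f_{-n-1}=f_n$. The linearized gap equation is
\begin{equation}
[2n+1+\lambda(k)d_n]f_n(k)=\sum_{m\ge0}K_{nm}\av{\lambda(k,k')f_m(k')}_{k'}
-2\mu^*\theta_n\sum_{m\ge0}\theta_m\av{f_m},
\label{gap}
\end{equation}
where $K_{nm}=D_{n-m}+D_{n+m+1}$, $\mu^*\ge0$ is the Coulomb pseudopotential, and $\theta_n$ is one below its frequency cut-off and zero above. Put $H_{nm}=K_{nm}-d_n\delta_{nm}$ and $\|f\|^2=\sum_{n\ge0}(2n+1)f_n^2$. By the symmetry of $\lambda(k,k')$, eq.~(\ref{gap}) is the stationarity condition of
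\begin{align}
Q={}&\av{\|f(k)\|^2}-\aav{\lambda(k,k')\,f(k)\!\cdot\!Hf(k')}\nonumber\\
&+\tfrac12\aav{\lambda(k,k')\textstyle\sum_nd_n[f_n(k)-f_n(k')]^2}
+2\mu^*\bigl(\textstyle\sum_n\theta_n\av{f_n}\bigr)^2 .
\label{Q}
\end{align}
The critical temperature $T_c$ is the supremum of the temperatures at which $Q$ takes a negative value. For an isotropic system with coupling $\lambda$ and $\mu^*=0$ it is
\begin{equation}
T_0(\lambda)=\sup\{T:\ \lambda h(T)>1\},\qquad
h(T)=\sup_f\frac{f\!\cdot\!Hf}{\|f\|^2}.
\end{equation}
Here $h$ is the eigenvalue studied by Kiessling, Altshuler and Yuzbashyan \cite{KAY}. The function $T_0(\lambda)$ is clearly non-decreasing.

The last two terms of eq.~(\ref{Q}) are non-negative. The difficulty lies in the second term. The matrix $H$ has negative eigenvalues, and so has $\lambda(k,k')$ for a step cut-off or for dominant interband scattering. The product of two negative eigenvalues could give an instability that $\lambda_\Delta$ does not control. We exclude this by showing that, for every spectrum and temperature,
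\begin{equation}
-f\!\cdot\!Hf\le\tfrac54D_1\|f\|^2,\qquad\qquad h\ge\tfrac54D_1 .
\label{key}
\end{equation}
For the second inequality take $f=(4,1,0,0,\dots)$. Then $\|f\|^2=19$, and since $D_2\ge D_1/4$,
\[
f\!\cdot\!Hf=16D_1+8(D_1+D_2)+(D_3-2D_1)\ge24D_1>\tfrac54D_1\|f\|^2 .
\]

The first inequality of (\ref{key}) is linear in the spectrum, so it suffices to treat one frequency. Let $a=\Omega/2\pi T$ and $x=a^2$, so that $D_j=x/(x+j^2)$. For $0\le\vartheta\le2\pi$,
\begin{equation}
\sum_{j=-\infty}^{\infty}D_je^{ij\vartheta}=\kappa\cosh[a(\pi-\vartheta)]
\ge\kappa\,[1+x(1+\cos\vartheta)],\qquad\kappa=\frac{\pi a}{\sinh\pi a},
\label{symbol}
\end{equation}
because $\cosh s\ge1+s^2/2$ and $(\pi-\vartheta)^2/2\ge1+\cos\vartheta$. We extend $f$ evenly to negative frequencies and apply Parseval's identity. The left side of (\ref{symbol}) gives $2f\!\cdot\!Kf$. The factor $1+\cos\vartheta$ gives $\frac12\sum(f_n+f_{n+1})^2$, summed over all integers, whose term $n=-1$ is $2f_0^2$. Hence $f\!\cdot\!Kf\ge\kappa(\sum_{n\ge0}f_n^2+xf_0^2)$. By Euler's product, $\kappa(1+x)$ equals $y=\prod_{j\ge2}(1+x/j^2)^{-1}$, and so
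\begin{equation}
-f\!\cdot\!Hf\le(1-y)f_0^2+\sum_{n\ge1}(d_n-\kappa)f_n^2 .
\label{diag}
\end{equation}

We bound the coefficients in (\ref{diag}) one by one. Since $1-y\le x\sum_{j\ge2}j^{-2}\le3x/4$, we have $1-\kappa=D_1+(1-y)/(1+x)\le\frac74D_1$. For $n\ge1$ it follows that
\[
d_n-\kappa\le(2n+\tfrac74)D_1\le\tfrac54(2n+1)D_1 .
\]
It remains to show $1-y\le\frac54D_1$. For $x\ge4$ the right side is at least one. For $x\le4$ we use $\sum_{j\ge3}j^{-2}<0.4$ together with $e^{0.4x}\le1+x$, which holds on this interval by convexity because $e^{1.6}<5$. Then
\[
y\ge\frac{e^{-0.4x}}{1+x/4}\ge\frac{1-x/4}{1+x}=1-\tfrac54D_1 ,
\]
and (\ref{key}) is established.

The inequalities (\ref{key}) give $|f\!\cdot\!Hf|\le h\|f\|^2$. As $H$ is symmetric, this implies $|f\!\cdot\!Hf'|\le h\|f\|\,\|f'\|$. Inserting it in eq.~(\ref{Q}) we obtain
\begin{equation}
Q\ge\av{\|f\|^2}-\aav{\lambda(k,k')\,h\,\|f(k)\|\,\|f(k')\|}
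\ge(1-h\lambda_\Delta)\av{\|f\|^2}.
\label{Qlow}
\end{equation}
Therefore, {\it for any coupling strength, gap symmetry and $\mu^*\ge0$},
\begin{equation}
T_c\le T_0(\lambda_\Delta).
\label{TcDelta}
\end{equation}
When $\mu^*=0$, an isotropic trial function gives the familiar opposite bound $T_c\ge T_0(\lambda_Z)$ \cite{MK,MC}. If the damping $\lambda(k)$ is also constant, the two bounds coincide by (\ref{order}), and $T_c=T_0(\lambda_Z)$ however anisotropic the DOS may be.

The bound (\ref{TcDelta}) extends in two ways. It holds when the boson enters the gap equation with the opposite sign, as spin fluctuations do. Indeed $K_{nm}\ge0$, so the corresponding form is at least the form (\ref{Q}) evaluated on $|f_n(k)|$ at $\mu^*=0$. It also extends to dispersive bosons, for which the first inequality of (\ref{Qlow}) holds with $h$ depending on $k$ and $k'$. By Theorems 4(a) and 6 of Rens \cite{Rens}, the $h$ of an Einstein mode increases with its frequency, and the $h$ of any spectrum is at most that of the Einstein mode at its root mean square (rms) frequency. All our upper bounds then hold with $T_0$ computed for an Einstein mode at the largest rms frequency over $k$ and $k'$.

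We now ask how far $\lambda_\Delta$ can exceed $\lambda_Z$ when the matrix element is fixed and the DOS is varied. We identify the points related by a symmetry imposed on the DOS (always $k\to-k$, and the fourfold rotations in the tetragonal case), and average the coupling over equivalent points. This does not change $\lambda(k)$, $\lambda_Z$ or $\lambda_\Delta$, since $\psi$ can be symmetrized. We write the resulting coupling as $\Lambda g(k,k')$ with $0\le g\le1$, where $\Lambda$ is proportional to the total DOS, and define
\begin{equation}
\frac1P=\inf_N\,\aav{g(k,k')} .
\label{P}
\end{equation}
The infimum runs over all normalized distributions. The number $P$, known elsewhere as the maximum diversity \cite{LM}, depends only on the scattering and on the shape of the Fermi surface. We assume $1<P<\infty$.

Let $u=\lambda_Z/\Lambda$ and $w=\lambda_\Delta/\Lambda$, so that $1/P\le u\le w\le1$. We test eq.~(\ref{P}) with a distribution built from the eigenfunction, a device that goes back to Wilf \cite{Wilf}. From eq.~(\ref{eig}) and $g\le1$ we have $w\psi(k)\le\av\psi=1$. For $0\le t\le w$ the distribution $(1-t\psi)\,dN$ is thus non-negative, with total weight $1-t$. Consequently
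\[
\frac{(1-t)^2}{P}\le u-2tw+t^2\aav{g(k,k')\psi(k)\psi(k')}\le u-2tw+t^2 .
\]
The choice $t=(Pw-1)/(P-1)$ lies between $0$ and $w$, and yields
\begin{equation}
u\ge\frac1P+\frac{(w-1/P)^2}{1-1/P}=w^2+\frac{(1-w)^2}{P-1}.
\label{front}
\end{equation}
With $\lambda_0=\Lambda/P$, the least damping possible at the given total DOS, eqs.~(\ref{TcDelta}) and (\ref{front}) give
\begin{equation}
T_c\le T_0\Bigl(\lambda_0+\sqrt{(P-1)\,\lambda_0\,(\lambda_Z-\lambda_0)}\Bigr).
\label{main1}
\end{equation}
Dividing (\ref{front}) by $w$ we also find
\[
\frac uw\ge\frac{Pw+1/w-2}{P-1}\ge\frac{2}{1+\sqrt P},
\]
the last step being an equality at $w=1/\sqrt P$. Whatever the total DOS, we conclude that
\begin{equation}
\lambda_\Delta\le R\lambda_Z,\qquad T_c\le T_0(R\lambda_Z),\qquad R=\frac{1+\sqrt P}{2}.
\label{main2}
\end{equation}
For comparison, when $g(k,k)=1$ the trace used in Ref.~\cite{MC} is $\Lambda$, which can be as large as $P\lambda_Z$.

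These bounds are attained for a step cut-off, with $g=1$ for momentum transfers below $q_c$ and $g=0$ otherwise. The Fermi surface may have any shape and dimension. We only require equivalent points to be at least $2q_c$ apart, so that $g$ remains a step after they are identified. Let $\nu$ be the largest number of points that do not scatter into one another. Equal weights on these points give $\aav g=1/\nu$.

No distribution does better. The theorem of Motzkin and Straus \cite{MS} states that for a finite graph with independence number $\nu'$, the minimum of $\sum_ip_i^2+2\sum_{\rm edges}p_ip_j$ over probability vectors is $1/\nu'$. Draw $r$ points independently from $dN$ and join those with $g=1$, so that $\nu'\le\nu$. Taking $p_i=1/r$ and averaging over the draws gives $1/r+(1-1/r)\aav g\ge1/\nu$. Letting $r\to\infty$ we find $P=\nu$, which is why we call $P$ the number of independent patches.

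Now put a weight $w\ge1/P$ on one of these $P$ points and $(1-w)/(P-1)$ on each of the others. Then (\ref{front}) is an equality. The heavy patch is decoupled from the rest and is an isotropic superconductor with coupling $\Lambda w$, so that $T_c=T_0(\Lambda w)$ at $\mu^*=0$. Hence {\it for a step cut-off, eq.~(\ref{main1}) is the exact maximum of $T_c$ at given $\lambda_Z$ and total DOS, and eq.~(\ref{main2}) is the exact maximum at given $\lambda_Z$, for every coupling strength and boson spectrum}. The second maximum is reached when a fraction $1/\sqrt P$ of the states lies in one patch.

For a tetragonal system with angular range $\phi_0\le\pi/4$, $P$ is the integer part of $\pi/2\phi_0$. The patches can be placed at equal distances and widened to arcs of length $\pi/2P-\phi_0$ without changing anything. On the full Fermi surface the heavy patch has four uncoupled copies. If the gap alternates in sign among them, then $\av{f_n}=0$ and the Coulomb term in eq.~(\ref{Q}) vanishes. The same maxima are therefore reached {\it for every $\mu^*$}.

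We turn to the exponential cut-off $\exp(-A|\phi-\phi'|)$ of Ref.~\cite{VP}, with $\phi_0=1/A$, continued periodically around the Fermi surface. Identifying the four quadrants and putting $\ell=\pi A/4$, we have for $|\phi|\le\pi/4$
\begin{equation}
g(\phi)=\frac{\cosh(\ell-A|\phi|)}{\cosh\ell}
=\frac{\tanh\ell}{\ell}\Bigl[1+2\sum_{M\ge1}s_M\cos4M\phi\Bigr],\quad
s_M=\frac{A^2}{A^2+16M^2}.
\label{gexp}
\end{equation}
All the $s_M$ are positive, so the flat DOS minimizes $\aav g$. Thus $P=\ell\coth\ell$, and $\lambda_0$ is the coupling of the flat DOS.

To approach the bound we put a weight $w$ in sharp peaks at the multiples of $\pi/2$. We spread the weight $1-w$ uniformly over the angles farther than $b\phi_0$ from the peaks, with $B=\ell-b>0$. The average of $g$ over this background is at most $1/B$ when seen from any point, and at most $\gamma=e^{-b}/B$ when seen from a peak. Therefore
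\begin{equation}
u\le\bar u=w^2+\frac{(1-w)^2}{B}+2w(1-w)\gamma .
\end{equation}
We take a trial gap that alternates in sign on the four peaks and vanishes on the background, so that $\mu^*$ again drops out. Since $\sum_j(-1)^je^{-2\ell|j|}/\sum_je^{-2\ell|j|}=\tanh^2\ell$, the pairing coupling of the peaks is $\lambda_p=\Lambda w\tanh^2\ell$. Their damping is $\lambda_p+\epsilon$, with $0\le\epsilon\le\Lambda[w/\cosh^2\ell+(1-w)\gamma]$. Using $d_n\le2n+1$,
\[
Q/w=\|f\|^2-\lambda_pf\!\cdot\!Hf+\epsilon\sum_nd_nf_n^2
\le(1+\epsilon)\|f\|^2-\lambda_pf\!\cdot\!Hf ,
\]
so that $T_c\ge T_0(\lambda_p/(1+\epsilon))$. With $\Lambda=\lambda_Z/u$, the supremum of $T_c$ over all DOS at given $\lambda_Z$ satisfies, for every $\mu^*$,
\begin{equation}
T_0(R_-\lambda_Z)\le\sup T_c\le T_0(R\lambda_Z),\qquad
R_-=\frac{w\tanh^2\ell}{\bar u+\lambda_Z[w/\cosh^2\ell+(1-w)\gamma]} .
\label{bracket}
\end{equation}
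The same holds if only smooth positive DOS are allowed. The trial gap can be chosen continuous in $\phi$, and then $Q$ and $\lambda_Z$ vary continuously when the DOS is smoothed.

Choose $w=(B+1)^{-1/2}$. The first two terms of $\bar u$ then add up to $2w/(1+\sqrt{B+1})$, which is of order $1/P$. For $b=\ln P$ and large $P$ we have $\gamma=O(P^{-2})$ and $B+1=P-O(\ln P)$, and hence
\begin{equation}
R_-\ge R\Bigl[1-O\Bigl(\frac{\ln P+\lambda_Z}{P}\Bigr)\Bigr].
\end{equation}
Thus {\it for the exponential cut-off the optimal enhancement of the coupling is asymptotic to $(\pi/16\phi_0)^{1/2}$ as $\phi_0\to0$}. At finite range we have only bracketed the optimum for this cut-off, but the bracket can be narrow. For $\phi_0=5^\circ$ we have $\ell=9$ and $R\simeq2$, while substituting $b=2$ in eq.~(\ref{bracket}) gives $R_->1.7$ for all $\lambda_Z\le1$. The weakening of the lower bound at very large $\lambda_Z$ is consistent with the return to isotropy found in Ref.~\cite{DG}.

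We can now see which harmonics produce the asymmetry. Let the DOS be proportional to $1+\sum F_{4M}\cos4M\phi$, with $M$ in a set $S$ of positive integers. Eq.~(\ref{gexp}) gives
\begin{equation}
\lambda(\phi)=\lambda_0\Bigl[1+\sum_Ss_MF_{4M}\cos4M\phi\Bigr],\qquad
\lambda_Z=\lambda_0\Bigl[1+\tfrac12\sum_Ss_MF_{4M}^2\Bigr].
\end{equation}
The first formula is the damping integral of Ref.~\cite{VP}. By (\ref{order}), $\lambda_\Delta-\lambda_0\le\lambda_0\sum_Ss_M|F_{4M}|$. The Cauchy--Schwarz inequality turns this into $(\lambda_\Delta-\lambda_0)^2\le(P_S-1)\lambda_0(\lambda_Z-\lambda_0)$, with $P_S=1+2\sum_Ss_M$. This is (\ref{front}) with $P_S$ in place of $P$ and $P_S\lambda_0$ in place of $\Lambda$, so
\begin{equation}
T_c\le T_0(R_S\lambda_Z),\qquad
R_S=\frac12\Bigl[1+\Bigl(1+2\sum_{M\in S}s_M\Bigr)^{1/2}\Bigr].
\label{harm}
\end{equation}
{\it The factor $s_M$ that removes a harmonic from the damping removes it also from $T_c$.} A single harmonic gives $R_S\le1+s_M/2$, which tends to one at high order. All the harmonics up to order $M$ together give $R_S\le(1+\sqrt{2M+1})/2$. A large asymmetry therefore needs many harmonics, and one of order $R$ needs them to extend to $M$ of order $A$.

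Eq.~(\ref{harm}) corrects the conclusion of Ref.~\cite{VP} that the asymmetry available for $T_c$ grows with the order of the harmonic. The large term found there converts the gap component $\cos4M\phi$ into an isotropic one, but that component has first to be generated. For one weak harmonic, insert $\psi=1+c\cos4M\phi$ in eq.~(\ref{eig}). To lowest order $c=s_M(F_{4M}+c)$ and $\lambda_\Delta=\lambda_0(1+cF_{4M}/2)$, so that
\[
\frac{\lambda_\Delta-\lambda_0}{\lambda_Z-\lambda_0}=\frac1{1-s_M}=1+\frac{A^2}{16M^2}.
\]
Pairing does gain more than damping, but the advantage decreases with $M$.

The broader idea of Ref.~\cite{VP}, that sharp DOS structures favor a high $T_c$, is confirmed. Our extremal DOS consists of narrow peaks holding a fraction of about $1/\sqrt P$ of the states, flanked by depleted regions. The peaks set $T_c$, while the more numerous weakly coupled states keep the average damping low. A van Hove singularity near the Fermi level can provide the peaks, although it need not provide the depleted regions.

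The results also constrain the comparison between n-doped and p-doped cuprates made in Ref.~\cite{VP}. Suppose that two materials share a boson spectrum, that the first has an isotropic damping, and that $\mu^*$ is negligible. By eqs.~(\ref{order}) and (\ref{TcDelta}), the second can have a higher $T_c$ only if it is more strongly damped than the first on part of its Fermi surface. A higher $T_c$ is compatible with a smaller average damping, by at most the factor $R$, but not with a smaller damping everywhere.

We note finally that the optimal tetragonal DOS hardly distinguishes s-wave from d-wave pairing, because its four peaks are nearly or completely uncoupled. The Coulomb repulsion can then select the d-wave state, as in Ref.~\cite{Santi}, at no cost for the step cut-off. Throughout we have held the boson spectrum fixed and, as in Ref.~\cite{VP}, neglected vertex corrections and the energy dependence of the DOS. The limit of strictly forward scattering studied in Ref.~\cite{FeSe}, where the energy integration cannot be confined to the Fermi surface, is not covered by our bounds.

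\end{document}
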